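\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BMO}{\mathit{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title[A short proof of wavelet frame bijectivity]{A short proof of wavelet frame bijectivity on Lebesgue and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Laugesen found a computable condition under which the wavelet frame operator is bijective on $H^1$, $L^p$ and $\BMO$. We give a short proof of their theorem, with weaker assumptions on the wavelets and with the threshold in their condition doubled.

The proof does not pass through Calder\'on--Zygmund operators. A single Fourier identity shows that the image of an atom lies close, in $L^2$, to the mean-zero functions on each larger interval. The Hardy space bound follows by telescoping.
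\end{abstract}
\maketitle

\section{\bf Introduction}
\label{intro}

The Mexican hat
\[
\psi(x) = (1-x^2) e^{-x^2/2}
\]
generates a non-orthogonal frame for $L^2(\R)$ under dyadic dilations and integer translations \cite{D92}. Meyer \cite[p.~137]{M92} asked whether this system is complete in $L^p$ for $1<p<\infty$. Bui and Laugesen showed that it is \cite{BL11a,BL11b}. In \cite{BL} they went on to obtain series expansions, from a general criterion for the frame operator to be bijective on $L^p$, on the Hardy space $H^1$, and on $\BMO$.

They proved the criterion by developing Calder\'on--Zygmund theory with explicit constants, and then checking that frame operators satisfy the axioms of that theory. This paper replaces both steps with a direct $L^2$ estimate.

\subsection*{Wavelet definitions}
Throughout, $A$ and $B$ are real numbers with $|A|>1$ and $B>0$, and
\[
\psi_{j,k}(x) = |A|^{j/2} \psi(A^j x - Bk), \qquad j,k \in \Z .
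\]
Synthesis with $\psi$ and analysis with $\phi$ are given by
\[
S_\psi c = \sum_{j,k} c_{j,k} \psi_{j,k}, \qquad T_\phi f = \{ B \langle f , \phi_{j,k} \rangle \}_{j,k \in \Z},
\]
where $\langle f,g \rangle = \int_\R f \overline{g} \, dx$. Their composition $S_\psi T_\phi$ is the \emph{frame operator}. We take our wavelets from the vector space
\[
\W = \big\{ \psi \in L^2 : \widehat{\psi} \in W^{3,1}, \ \xi \widehat{\psi}(\xi) \in W^{3,1}, \ \widehat{\psi}(0)=0 \big\} ,
\]
where $W^{k,p}$ is the Sobolev space on $\R$.

\subsection*{Main result}
The criterion compares $(\psi,\phi)$ with a pair $(\psi_*,\phi_*)$ that reconstructs perfectly. The discrepancy is measured by the numbers $M_1$ and $M_\infty$ of \cite{BL}, whose definition is recalled in Section~\ref{definitions}.

\begin{theorem}[Bijectivity of the frame operator] \label{main}
Let $\psi,\phi,\psi_*,\phi_* \in \W$, with $S_{\psi_*} T_{\phi_*} = \Id$ on $L^2$.

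(i) If $M_1(\psi,\phi)<2$, then $S_\psi T_\phi$ extends to a bounded linear bijection of $H^1$, and of $L^p$ for $1<p \leq 2$.

(ii) If $M_\infty(\psi,\phi)<2$, then $S_\psi T_\phi$ extends to a bounded linear bijection of $\BMO$, and of $L^p$ for $2 \leq p<\infty$.
\end{theorem}

Each extension agrees with $S_\psi T_\phi$ on the square integrable members of the space (modulo constants, in the case of $\BMO$).

Theorem~\ref{main} contains \cite[Theorem~1.1]{BL}. That result requires $M_1<1$ and $M_\infty<1$. It also imposes $W^{3,2}$ regularity, and pointwise decay of the derivatives of the Fourier transforms, neither of which is needed here.

The one substantial theorem quoted in the proof is interpolation between $H^1$ and $L^2$, which is used in \cite{BL} too. Four parts of the original argument drop out. To describe them, write $Z$ for a frame operator and $a$ for an atom.

\begin{enumerate}
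\item \emph{The frame kernel.} We write $a$ as a derivative and substitute it into the Fourier formula for each scale of $Z$. The singular kernel is never formed, so we need not prove that it converges, is differentiable, or represents $Z$ \cite[Lemmas~4.1--4.3, Proposition~4.4]{BL}.

\item \emph{The cancellation condition.} In \cite[Proposition~4.5]{BL} the identity $\int Za = 0$ rests on the weighted $L^2$ theory of \cite{BL11b}. We need cancellation only for finitely many scales at a time, where it is immediate. The inequality we draw from it involves only $L^2$ norms, and so it passes to the limit.

\item \emph{The annular decomposition of molecules} \cite[Lemma~3.3]{BL}. In its place we use that a difference of nested orthogonal projections factors as $P_{2R}-P_R = P_{2R}(\Id-P_R)$.

\item \emph{The weak type $(1,1)$ inequality} \cite[Lemma~3.5]{BL}. To pass from atoms to all of $H^1$, we use the elementary bound $\norm{\widehat{Zf}}_{L^\infty} \leq (\text{const.}) \norm{f}_{L^1}$.
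\end{enumerate}

\subsection*{Relevant literature}
The closest work is \cite{BL}. From it we keep the splitting of $S_\psi T_\phi - \Id$ into two frame operators and the inversion by a Neumann series. We also keep, and reprove in Lemma~\ref{decay}, the threefold integration by parts and the geometric sum, since these produce the constants in the hypothesis. Hur and Lim \cite{HL} extended the criterion to $H^p$, $0<p \leq 1$. They follow the Calder\'on--Zygmund route of \cite{BL}, including its use of weighted $L^2$ spaces.

The individual tools below are known. The Fourier formula and Bessel bound in Lemma~\ref{fourier} are standard in frame theory; see Daubechies \cite[\S3.3]{D92} and Chui and Shi \cite{CS93}. Estimating the frame operator on Lebesgue spaces of the frequency variable is the method of \cite{BL11a}. Molecular decompositions go back to Coifman and Weiss \cite{CW77}, and the device of telescoping mean-zero truncations appears in Bownik \cite[proof of Lemma~9.3]{B03}. Interpolating powers of the error operator is an idea from \cite{BL13}. The contribution here is to join these tools through the $L^2$ estimate in Lemma~\ref{distance}, which makes the intermediate theory unnecessary.

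\section{\bf Definitions}
\label{definitions}

The Fourier transform is $\widehat{f}(\xi) = \int_\R f(x) e^{-2\pi i \xi x} \, dx$, with inverse $f \mapsto f^\vee$. Constants hidden by the symbol $\lesssim$ depend only on $A$, $B$ and the wavelets.

\subsection*{Hardy space, $\BMO$ and interpolation}
An \emph{atom} on a bounded interval $I$ is a function $a$ supported in $I$ with $\int a = 0$ and $\norm{a}_{L^2} \leq |I|^{-1/2}$. The Banach space $H^1$ consists of the sums $f=\sum_i \lambda_i a_i$ of atoms with $\sum_i |\lambda_i|<\infty$, and $\norm{f}_{H^1}$ is the infimum of $\sum_i |\lambda_i|$ over such representations. Thus $\norm{f}_{L^1} \leq \norm{f}_{H^1}$, and $H^1 \cap L^2$ is dense in $H^1$. As in \cite{BL}, $\BMO$ is regarded as the dual of $H^1$ and given the dual norm. The pairing, again written $\langle f,g \rangle$, equals $\int f \overline{g}$ when $f$ is an atom.

We quote the following case of the Fefferman--Stein interpolation theorem \cite[Corollary~1]{FS72}. (See \cite{CW77} for the atomic description of their space $H^1$.) For $1<p<2$ there is a constant $c_p$ with this property: if a linear operator $V$ on $L^2$ has norm at most $K$, and $\norm{Vf}_{L^1} \leq K \norm{f}_{H^1}$ for $f \in H^1 \cap L^2$, then
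\begin{equation} \label{interp}
\norm{Vf}_{L^p} \leq c_p K \norm{f}_{L^p} , \qquad f \in L^p \cap L^2 .
\end{equation}
For $p=2$ this holds trivially, with $c_2=1$.

\subsection*{Two bounded sums}
On an interval, the maximum of $|u|$ is at most the mean of $|u|$ plus the integral of $|u'|$. Adding over consecutive intervals of length $1/B$ gives
\begin{equation} \label{translates}
\sup_\xi \sum_{l \in \Z} |u(\xi + l/B)| \leq B \norm{u}_{L^1} + \norm{u'}_{L^1} , \qquad u \in W^{1,1} .
\end{equation}
In particular, if $\psi \in \W$ then $\widehat{\psi}^{\,\prime}$ and $\xi \widehat{\psi}(\xi)$ are bounded. Since $\widehat{\psi}(0)=0$, it follows that $|\widehat{\psi}(\xi)| \lesssim \min \{ |\xi| , |\xi|^{-1} \}$, and so
\begin{equation} \label{dilates}
\sup_\xi \sum_{j \in \Z} |\widehat{\psi}(A^{-j} \xi)| < \infty , \qquad \psi \in \W .
\end{equation}

\subsection*{The constants $M_1$ and $M_\infty$}
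Given $\psi,\phi \in \W$, put
\begin{gather*}
m_l(\xi) = \xi \, \overline{\widehat{\phi}(\xi)} \, \widehat{\psi}(\xi + l/B) , \\
\sigma = 2\pi \sum_{l \in \Z} \norm{m_l}_{L^1} , \qquad
\tau = \frac{1}{4\pi^2} \sum_{l \in \Z} \norm{m_l'''}_{L^1} .
\end{gather*}
In each term of the Leibniz expansion of $m_l^{(n)}$, $n \leq 3$, both factors are integrable and at least one lies in $W^{1,1}$. Hence by \eqref{translates}, $m_l \in W^{3,1}$ and $\sigma,\tau<\infty$. (In \cite{BL} these sums are called $\sigma_3$ and $\tau_3$.) Set
\[
C_3(\psi,\phi) = \frac{4|A|(2|A|+1)}{|A|^2-1} \, (\sigma \tau^2)^{1/3} , \qquad C_2(\psi,\phi) = C_3(\phi,\psi) ,
\]
and for $\zeta \geq 3$ set
\begin{align*}
N_1(\psi,\phi,\zeta) & = 2\sqrt{\zeta} \, \norm{S_\psi T_\phi}_{L^2 \to L^2} + D(\zeta) C_3(\psi,\phi) , \\
N_\infty(\psi,\phi,\zeta) & = 2\sqrt{\zeta} \, \norm{S_\psi T_\phi}_{L^2 \to L^2} + D(\zeta) C_2(\psi,\phi) .
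\end{align*}
Here $D(\zeta) = 7 \sqrt{\zeta^2(\zeta^2+3)/(\zeta^2-1)^3}$. We use only that $D(\zeta) \geq 7/\zeta$. Finally, for $q=1,\infty$,
\[
M_q(\psi,\phi) = \inf_{\zeta \geq 3} N_q(\psi-\psi_*,\phi,\zeta) + \inf_{\eta \geq 3} N_q(\psi_*,\phi-\phi_*,\eta) .
\]

\section{\bf Frame operators in the frequency domain}
\label{frequency}

In this section and the next, fix $\psi,\phi \in \W$ and write
\[
Z = S_\psi T_\phi , \qquad Z_j f = B \sum_{k \in \Z} \langle f , \phi_{j,k} \rangle \psi_{j,k} .
\]

\begin{lemma}[Fourier formula] \label{fourier}
The operator $Z$ is bounded on $L^2$, with adjoint $S_\phi T_\psi$. For $f \in L^2$ one has $Zf = \sum_j Z_j f$ in $L^2$, and
\begin{equation} \label{formula}
\widehat{Z_j f}(\xi) = \widehat{\psi}(A^{-j}\xi) \sum_{l \in \Z} \overline{\widehat{\phi}(A^{-j}\xi - l/B)} \, \widehat{f}(\xi - A^j l/B) \qquad \text{a.e.}
\end{equation}
If in addition $f \in L^1$, then
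\begin{equation} \label{supbound}
|\widehat{Z_j f}(\xi)| \lesssim |\widehat{\psi}(A^{-j}\xi)| \, \norm{f}_{L^1} \quad \text{a.e.,} \qquad \norm{\widehat{Zf}}_{L^\infty} \lesssim \norm{f}_{L^1} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{fourier}]
Let $F$ be the sum over $l$ in \eqref{formula} when $j=0$. It has period $1/B$, and Cauchy--Schwarz and \eqref{translates} give
\[
\int_0^{1/B} |F|^2 \, d\xi \lesssim \int_\R |\widehat{f}|^2 \, |\widehat{\phi}| \, d\xi .
\]
By Plancherel, $B \int_0^{1/B} F(\xi) e^{2\pi i Bk\xi} \, d\xi = B \langle f,\phi_{0,k} \rangle$, so that $F$ has Fourier series
\begin{equation} \label{series}
F(\xi) = B \sum_{k} \langle f,\phi_{0,k} \rangle e^{-2\pi i Bk \xi} .
\end{equation}
Parseval's identity and a dilation now yield
\[
\sum_k |\langle f,\phi_{j,k} \rangle|^2 \lesssim \int_\R |\widehat{f}(\xi)|^2 \, |\widehat{\phi}(A^{-j}\xi)| \, d\xi .
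\]
Summing over $j$ with \eqref{dilates} shows that $T_\phi : L^2 \to \ell^2$ is bounded. The same holds for $T_\psi$, hence for $S_\psi = B^{-1} T_\psi^*$. This proves the claims about boundedness, the adjoint, and convergence.

Multiplying \eqref{series} by the bounded function $\widehat{\psi}$ gives \eqref{formula} for $j=0$, and the general case follows by dilation. The first bound in \eqref{supbound} comes from \eqref{formula} and \eqref{translates}. The second follows on summing over $j$, by \eqref{dilates}.
\end{proof}

\begin{lemma}[Decay and cancellation, scale by scale] \label{decay}
Let $a$ be an atom on $[x_0-r,x_0+r]$. Then each $Z_j a$ is integrable with integral zero, and
\[
\sum_{j \in \Z} |Z_j a(x)| \leq \frac{C_3 \, r}{4(|x-x_0|-r)^2} \qquad \text{for a.e.\ $x$ with $|x-x_0|>r$.}
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{decay}]
The primitive $b(x) = \int_{-\infty}^x a = -\int_x^\infty a$ is supported in $[x_0-r,x_0+r]$ and satisfies $2|b| \leq \norm{a}_{L^1} \leq 1$. Thus $\norm{b}_{L^1} \leq r$. Inserting $\widehat{a}(\xi) = 2\pi i \xi \, \widehat{b}(\xi)$ into \eqref{formula} gives
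\[
\widehat{Z_j a}(\xi) = 2\pi i A^j \sum_l m_l(A^{-j}\xi - l/B) \, \widehat{b}(\xi - A^j l/B) ,
\]
with convergence in $L^1$ because $\sigma<\infty$. The $l$-th summand is a translate of the Fourier transform of $|A|^j m_l^\vee(A^j \cdot) * b$. Also $|m_l^\vee(x)|$ is at most $\norm{m_l}_{L^1}$, and at most $|2\pi x|^{-3} \norm{m_l'''}_{L^1}$ by three integrations by parts. Therefore
\begin{equation} \label{convolution}
|Z_j a| \leq G_j * |b| , \qquad \text{where} \quad G_j(x) = |A|^{2j} \min \{ \sigma , \tau |A^j x|^{-3} \} .
\end{equation}
So $Z_j a$ is integrable. Its Fourier transform is then continuous, and vanishes at the origin by \eqref{supbound} because $\widehat{\psi}(0)=0$.

It remains to sum over $j$. We may suppose $\sigma\tau>0$, as otherwise every $G_j$ vanishes. For $x \neq 0$ put $t_j = (\sigma/\tau)^{1/3} |A^j x|$, so that $G_j(x) = (\sigma\tau^2)^{1/3} x^{-2} \min \{ t_j^2 , t_j^{-1} \}$. The terms with $t_j \leq 1$ and those with $t_j>1$ form two geometric series, whence
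\[
\sum_j G_j(x) \leq \frac{(\sigma\tau^2)^{1/3}}{x^2} \Big( \frac{1}{1-|A|^{-2}} + \frac{1}{1-|A|^{-1}} \Big) = \frac{C_3}{4x^2} .
\]
Substituting into \eqref{convolution} finishes the proof.
\end{proof}

\section{\bf Frame operators on atomic Hardy space}
\label{hardy}

\begin{proposition}[Hardy space bound] \label{bound}
Let $\zeta \geq 3$ and put
\[
N = \sqrt{\zeta} \, \norm{Z}_{L^2 \to L^2} + \frac{3C_3}{\zeta} , \qquad \text{so that} \quad N \leq \frac{1}{2} N_1(\psi,\phi,\zeta) .
\]

(i) For each atom $a$ there are atoms $a_k$ and numbers $\mu_k \geq 0$ with $\sum_k \mu_k \leq N$ such that $Za = \sum_k \mu_k a_k$, both in $L^2$ and in $H^1$.

(ii) If $f \in H^1 \cap L^2$, then $Zf \in H^1 \cap L^2$ and $\norm{Zf}_{H^1} \leq N \norm{f}_{H^1}$.
\end{proposition}

Fix an atom $a$ on $[x_0-r,x_0+r]$. Let $J_R = [x_0-R,x_0+R]$ and
\[
P_R u = \Big( u - \frac{1}{2R} \int_{J_R} u \Big) 1_{J_R} .
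\]
This is the orthogonal projection of $L^2$ onto the functions that are supported in $J_R$ and have integral zero. These subspaces increase with $R$, and any $v$ in the range of $P_R$ equals $\sqrt{2R} \, \norm{v}_{L^2}$ times an atom. The proposition rests on the following estimate.

\begin{lemma}[Distance to the mean-zero functions on an interval] \label{distance}
If $R \geq 3r$, then
\[
\norm{Za - P_R Za}_{L^2} \leq \tfrac{3}{4} \, C_3 \, r R^{-3/2} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{distance}]
Since $P_R$ is continuous on $L^2$, it suffices to prove the bound with $Za$ replaced by a partial sum $u = \sum_{|j| \leq n} Z_j a$. The function $u - P_R u$ equals $u$ outside $J_R$, and equals the mean of $u$ over $J_R$ inside. Lemma~\ref{decay} gives $\int_{J_R} u = -\int_{J_R^c} u$ and bounds $u$ on $J_R^c$. Hence
\begin{align*}
\norm{u - P_R u}_{L^2}^2
& = \int_{J_R^c} |u|^2 + \frac{1}{2R} \Big| \int_{J_R^c} u \, \Big|^2 \\
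& \leq \Big( \frac{C_3 r}{4} \Big)^{\!2} \Big( \frac{2}{3(R-r)^3} + \frac{2}{R(R-r)^2} \Big) .
\end{align*}
Because $R-r \geq 2R/3$, the last factor is at most $(\frac{9}{4} + \frac{9}{2}) R^{-3} < 9R^{-3}$.
\end{proof}

\subsection*{Proof of Proposition~\ref{bound}}
(i) Let $R_k = 2^k \zeta r$. By Lemma~\ref{distance}, $P_{R_k} Za \to Za$ in $L^2$. That is,
\[
Za = P_{R_0} Za + \sum_{k=0}^\infty P_{R_{k+1}} (Za - P_{R_k} Za) ,
\]
since $P_{R_{k+1}} P_{R_k} = P_{R_k}$. Each term is a multiple of an atom. Projections do not increase the $L^2$ norm, and so by Lemma~\ref{distance} the coefficients add up to at most
\[
\sqrt{2R_0} \, \frac{\norm{Z}_{L^2 \to L^2}}{\sqrt{2r}} + \sum_{k=0}^\infty \sqrt{4R_k} \cdot \frac{3 C_3 r}{4 R_k^{3/2}}
= \sqrt{\zeta} \, \norm{Z}_{L^2 \to L^2} + \frac{3C_3}{\zeta} = N .
\]
The series therefore converges in $H^1 \subset L^1$ as well, necessarily to the same function.

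(ii) Take any atomic representation $f = \sum_i \lambda_i a_i$, with partial sums $f_n$. By (i), $Zf_n$ converges in $H^1$ to some $h$ with $\norm{h}_{H^1} \leq N \sum_i |\lambda_i|$. In particular $\widehat{Zf_n} \to \widehat{h}$ uniformly. But $f_n \to f$ in $L^1$, and so $\widehat{Zf_n} \to \widehat{Zf}$ in $L^\infty$ by \eqref{supbound}. Thus $Zf=h$. Now take the infimum over representations. \qed

\section{\bf Proof of Theorem~\ref{main}: bijectivity on Hardy space, $L^p$ and $\BMO$}
\label{mainproof}

Let $E = S_\psi T_\phi - \Id$. Since $S_{\psi_*} T_{\phi_*} = \Id$, we have
\[
E = S_{\psi-\psi_*} T_\phi + S_{\psi_*} T_{\phi-\phi_*} , \qquad
E^* = S_\phi T_{\psi-\psi_*} + S_{\phi-\phi_*} T_{\psi_*} .
\]
Apply Proposition~\ref{bound} to these four frame operators, taking the infimum over $\zeta$ for each one. Passing to the adjoint preserves the $L^2$ norm and exchanges $C_3$ with $C_2$. Hence $E$ and $E^*$ map $H^1 \cap L^2$ into itself, and on that space
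\begin{equation} \label{contract}
\norm{Ef}_{H^1} \leq \tfrac{1}{2} M_1 \norm{f}_{H^1} , \qquad \norm{E^* f}_{H^1} \leq \tfrac{1}{2} M_\infty \norm{f}_{H^1} .
\end{equation}
By density, both operators extend to $H^1$ with these bounds. The definitions of $N_1$ and $N_\infty$ also give
\begin{equation} \label{contract2}
\norm{E}_{L^2 \to L^2} = \norm{E^*}_{L^2 \to L^2} \leq \tfrac{1}{2} \min \{ M_1 , M_\infty \} .
\end{equation}
We show that on each space in the theorem, the norms of the powers $E^n$ decay geometrically. Then $\Id+E$ has the bounded inverse $\sum_{n \geq 0} (-E)^n$ on that space.

\smallskip
(i) Suppose $M_1<2$. On $H^1$ the claim follows from \eqref{contract}. For $1<p \leq 2$, apply \eqref{interp} to $V=E^n$, using \eqref{contract} and \eqref{contract2}:
\[
\norm{E^n f}_{L^p} \leq c_p (M_1/2)^n \norm{f}_{L^p} , \qquad f \in L^p \cap L^2 .
\]
So $E$ extends to $L^p$ by density, and the powers of the extension obey the same bound.

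\smallskip
(ii) Suppose $M_\infty<2$. For $2 \leq p<\infty$, apply \eqref{interp} to $(E^*)^n$ with the conjugate exponent $p'$. Duality gives
\[
\norm{E^n f}_{L^p} \leq c_{p'} (M_\infty/2)^n \norm{f}_{L^p} , \qquad f \in L^p \cap L^2 ,
\]
and we extend by density as before.

On $\BMO$, define $\widetilde{E}$ by $\langle f , \widetilde{E} g \rangle = \langle E^* f , g \rangle$ for $f \in H^1$. Its norm is at most $M_\infty/2<1$, by \eqref{contract}. To see that it extends $E$, let $g \in \BMO \cap L^2$ and let $a$ be an atom. Proposition~\ref{bound}(i) expresses $E^* a$ as a series of multiples of atoms that converges in both $H^1$ and $L^2$. Pairing with $g$ term by term shows
\[
\langle a , \widetilde{E} g \rangle = \int_\R (E^* a) \, \overline{g} \, dx = \int_\R a \, \overline{Eg} \, dx .
\]
As $a$ was arbitrary, $\widetilde{E} g = Eg$ modulo constants. \qed

\section{\bf Example: the Mexican hat}
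\label{example}

Let $\psi$ be the Mexican hat, with $A=2$ and $B=1$. Bui and Laugesen \cite[\S6]{BL} construct band-limited functions $\psi_*$ and $\phi=\phi_*$ that reconstruct perfectly, so that $E = S_{\psi-\psi_*} T_\phi$. Their numerical computations, which we have not repeated, give
\[
\norm{E}_{L^2 \to L^2} < 0.00026 , \qquad C_3(\psi-\psi_*,\phi) < 0.032 , \qquad C_2(\psi-\psi_*,\phi) < 0.088 .
\]
Proposition~\ref{bound}, applied to $E$ with $\zeta=81$ and to $E^*$ with $\zeta=169$, turns these values into
\[
\norm{E}_{H^1 \to H^1} < 0.0036 , \qquad \norm{\widetilde{E}}_{\BMO \to \BMO} < 0.005 .
\]
The corresponding bounds in \cite{BL} are $0.0075$ and $0.011$.

\end{document}
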